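# A short proof of the Poincaré–Birkhoff theorem for tight Reeb flows on $S^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hryniewicz, Momin and Salomão proved that a non-resonant Hopf link of closed Reeb orbits on the tight 3-sphere forces closed orbits with prescribed linking numbers. Their proof uses contact homology. We prove the full theorem by a finite-dimensional saddle point argument based on Brouwer's fixed point theorem. The same argument bounds the periods and gives their theorem on $SO(3)$.

## 1. Introduction

Let $S^3\subset\mathbb C^2$ be the unit sphere, with coordinates $(z_0,z_1)$. Put $\lambda_0=\frac12\sum_j\operatorname{Im}(\bar z_j\,dz_j)$ and $\xi_0=\ker\lambda_0|_{S^3}$. A *Hopf link* is a transverse link that is transversely isotopic to the standard one, $\{z_0=0\}\cup\{z_1=0\}$.

Let $P$ be a closed Reeb orbit of $f\lambda_0$, $f>0$, with period $T_P$. Its *rotation number* is
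$$\rho(P)=T_P\lim_{t\to\infty}\frac{\vartheta(t)}{2\pi t},$$
where $\vartheta(t)$ is the argument, in a global positive frame of $\xi_0$, of a nonzero solution in $\xi_0$ of the linearized flow along $P$. It depends neither on the solution nor on the frame.

Vectors in $\mathbb R^2$ with at least one positive coordinate have arguments in $(-\pi/2,\pi)$. We write $v<v'$ if $v,v'$ are two such vectors and $\arg v<\arg v'$.

**Theorem A** (Hryniewicz–Momin–Salomão [HMS, Theorem 1.2]). *Let $f:S^3\to(0,\infty)$ be smooth. Suppose that $f\lambda_0$ has prime closed Reeb orbits $L_0,L_1$ forming a Hopf link, and put $\theta_j=\rho(L_j)-1$. Let $(p,q)$ be a relatively prime pair of integers satisfying one of*
$$(+)\quad(1,\theta_1)<(p,q)<(\theta_0,1),\qquad\qquad(-)\quad(\theta_0,1)<(p,q)<(1,\theta_1).$$
*Then there is a prime closed Reeb orbit $P\subset S^3\setminus(L_0\cup L_1)$ with $\operatorname{link}(P,L_0)=p$ and $\operatorname{link}(P,L_1)=q$.*

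### Previous work

Angenent [A] proved an analogous theorem for Riemannian geodesic flows on $S^2$ by curve shortening. Momin [M] proved a version of Theorem A for irrationally elliptic $L_0,L_1$. When a component of the link bounds a disk-like global surface of section, [HMS, §1.2] sketches a reduction to Franks' version [F] of the Poincaré–Birkhoff theorem. In general no such disk exists.

The only proof of the full statement that I know of is the one in [HMS]. It constructs cylindrical contact homology in the link complement, using SFT compactness, transversality and gluing. It computes this homology for perturbed Morse–Bott models with the intersection theory of punctured holomorphic curves. It then stretches the neck, and finally approximates degenerate forms by nondegenerate ones.

### What is new

The proof below uses no holomorphic curves, homology theory, model forms, genericity or surfaces of section. Besides calculus and basic ODE theory, it needs Brouwer's fixed point theorem and the Arzelà–Ascoli theorem. As in [HMS], the contact isotopy extension theorem is used to put the link in standard position.

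We prove the following slightly stronger statement. Put
$$\sigma=1,\quad\kappa=\max(p,q)\quad\text{in case }(+),\qquad\qquad\sigma=-1,\quad\kappa=\min(p,q)\quad\text{in case }(-).$$

**Theorem B.** *Let $f:S^3\to(0,\infty)$ be smooth. Suppose that the circles $L_j=\{z_j=0\}$ are Reeb orbits of $f\lambda_0$, and put $\theta_j=\rho(L_j)-1$. Let $\alpha=(p,q)\in\mathbb R^2$ satisfy $(+)$ or $(-)$, and assume that*
$$f(e^{2\pi ip}z_0,e^{2\pi iq}z_1)=f(z_0,z_1),$$
*which is automatic if $\alpha\in\mathbb Z^2$. Then there is a Reeb trajectory $\gamma:[0,T]\to S^3\setminus(L_0\cup L_1)$, with*
$$\pi\kappa\min f\le T\le\pi\kappa\max f,$$
*along which $|z_0|,|z_1|$ return to their initial values and $\arg z_0,\arg z_1$ increase by $2\pi p,2\pi q$.*

*Theorem B implies Theorem A.* Every isotopy of transverse links in $(S^3,\xi_0)$ is induced by an ambient contact isotopy [G, Theorem 2.6.12]. Pulling back by such an isotopy preserves positivity of $f$, rotation numbers and linking numbers. So we may assume $L_j=\{z_j=0\}$. Since $\alpha\in\mathbb Z^2$, the trajectory $\gamma$ is closed. Its linking number with $L_j$ is the winding number of $z_j$. It is prime because its covering multiplicity divides both $p$ and $q$. ∎

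We use $(\pm)$ only through the following consequences:
$$\kappa>0,\qquad q>0\ \Rightarrow\ \sigma(p-q\theta_0)>0,\qquad p>0\ \Rightarrow\ \sigma(q-p\theta_1)>0.\tag{1}$$
The two implications compare slopes. In case $(+)$, $\kappa>0$ by the definition of the order. In case $(-)$, $0<\arg\alpha<\pi/2$, so again $\kappa>0$.

### The idea and its sources

In action-angle coordinates the Reeb flow is generated by a Hamiltonian $H(\phi,I)$ that is homogeneous of degree one in $I\in[0,\infty)^2$. If $H$ does not depend on $\phi$, the required orbits correspond to interior critical points, with positive value, of $\alpha\cdot I/H(I)$ on the segment $I_0+I_1=1$. Condition $(+)$ prevents the maximum from lying at an endpoint, and $(-)$ does the same for the minimum.

In general we replace this ratio by a discretization of $\int I\cdot d\phi\big/\int H\,dt$, and the segment by a simplex. A constrained critical point always exists (§§3–4). The twist condition keeps it away from the boundary as the mesh tends to zero (§5).

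The variational approach to Poincaré–Birkhoff theorems on $T^n\times\mathbb R^n$ goes back to Conley and Zehnder [CZ]. See Fonda and Ureña [FU] for general twist conditions, and Xue [X] for Floer-theoretic results on cones. Discretizing the action in time is in the spirit of Chaperon [C]. Lemma 2 is a variant of Rabinowitz's saddle point theorem [R], in the "sandwich" form of Silva and Schechter (see [Sc]) and with a convex constraint as in Szulkin [Sz]. The use of the linearized flow to exclude collapse onto the link has a counterpart in [HMS, §6.2]. No result of these papers is assumed.

## 2. Action-angle coordinates

From now on we assume the hypotheses of Theorem B. Define $G(z)=|z|^2/f(z/|z|)$ on $\mathbb C^2\setminus\{0\}$.

The map $z\mapsto\sqrt{f(z)}\,z$ sends $S^3$ onto $\{G=1\}$ and pulls $\lambda_0$ back to $f\lambda_0$. The Hamiltonian vector field $X=i\nabla G$ commutes with dilations and satisfies $\iota_Xd\lambda_0=-dG$ and $\lambda_0(X)=G$. Hence radial projection to $S^3$ maps trajectories of $X$ to Reeb trajectories of $f\lambda_0$, preserving time. Since $L_0$ and $L_1$ are orbits,
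$$\nabla_{z_j}G=0\quad\text{on }\{z_j=0\},\qquad j=0,1.\tag{2}$$

Write $z_j=r_je^{2\pi i\phi_j}$ and $I_j=\pi r_j^2$, so that $\lambda_0=I_0\,d\phi_0+I_1\,d\phi_1$. Let $Q=[0,\infty)^2$. Then $G$ becomes a function $H(\phi,I)$ on $\mathbb R^2\times(Q\setminus\{0\})$. Where $I_0,I_1>0$, this function is smooth and the flow of $X$ is given by
$$\dot\phi=\partial_IH,\qquad\dot I=-\partial_\phi H.\tag{3}$$
The function $H$ is homogeneous of degree one in $I$. It is invariant under translation of $\phi$ by $\mathbb Z^2$ and by $\alpha$. With $m=\pi\min f$ and $M=\pi\max f$,
$$\frac{I_0+I_1}{M}\le H(\phi,I)\le\frac{I_0+I_1}{m}.\tag{4}$$
To prove Theorem B we must find a solution of (3) with
$$I_0,I_1>0,\qquad\phi(T)=\phi(0)+\alpha,\qquad I(T)=I(0),\qquad T\in[\kappa m,\kappa M].\tag{5}$$
The whole setting is symmetric under exchanging the indices $0$ and $1$, together with $p$ and $q$.

**Lemma 1.**

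(a) *The derivatives $\partial_IH$ and $\partial_\phi H$ extend continuously to $\mathbb R^2\times(Q\setminus\{0\})$. There is a constant $C$ such that*
$$|\partial_{I_j}H|\le C,\qquad|\partial_{\phi_j}H|\le CI_j\qquad(j=0,1).$$

(b) *The vector field $V(\phi)=\partial_IH(\phi,(0,1))$ on $\mathbb R^2$ is smooth, and its $\phi_1$-component satisfies $V_1\ge1/M$. Each of its trajectories is a graph $\phi_0=g(\phi_1)$ over $\mathbb R$, and $g(s)/s\to\theta_0$ as $s\to+\infty$.*

*Proof.* (a) On $\{r_1>0\}$, $G$ is a smooth function of $(\phi,r_0,r_1)$, including at $r_0=0$. By (2) and Taylor's formula,
$$H=G(0,z_1)+\pi r_0^2\,B(\phi,r_0,r_1)$$
with $B$ smooth. Therefore
$$\partial_{I_0}H=B+\tfrac12r_0\,\partial_{r_0}B,\qquad I_0^{-1}\partial_{\phi_0}H=\partial_{\phi_0}B.$$
These functions are smooth in $(\phi,r_0,r_1)$ on $\{r_1>0\}$, and so are $\partial_{I_1}H$ and $I_1^{-1}\partial_{\phi_1}H$. By symmetry, all four extend continuously to $\mathbb R^2\times(Q\setminus\{0\})$. They are periodic in $\phi$ and homogeneous of degree zero in $I$, hence bounded.

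(b) Let $S(\phi_1)$ be the real Hessian of $G$ in the variable $z_0$ at $(0,z_1)$. By homogeneity it does not depend on $r_1$. Setting $r_0=0$ above gives
$$V_0(\phi)=\tfrac1{2\pi}\big\langle S(\phi_1)e^{2\pi i\phi_0},e^{2\pi i\phi_0}\big\rangle,\qquad V_1(\phi)=H(\phi,(0,1))\ge1/M.$$
So $V_0/V_1$ is smooth and bounded, and the trajectories are graphs over $\mathbb R$.

The function $V_1$ depends only on $\phi_1$, and $\dot\phi_1=V_1$ describes the motion along $L_0$. By (2), the mixed second derivatives of $G$ in $z_0$ and $z_1$ vanish on $\{z_0=0\}$. Hence $(\zeta(t),0)$ solves the linearized equation of $X$ along this motion whenever $\dot\zeta=iS(\phi_1)\zeta$. If $\zeta=|\zeta|e^{2\pi i\phi_0}\ne0$, this equation gives $\dot\phi_0=V_0(\phi)$. Every trajectory of $V$ arises in this way.

The differential of radial projection multiplies $(\zeta,0)$ by a positive number. The vector fields $Z=(\bar z_1,-\bar z_0)$ and $iZ$ form a global positive frame of $\xi_0$, and $Z=(e^{-2\pi i\phi_1},0)$ on $L_0$. In this frame $(\zeta,0)$ has argument $2\pi(\phi_0+\phi_1)$. Since $\phi_1$ increases by $1$ in each period of $L_0$, we get $\rho(L_0)=1+\lim_{t\to\infty}\phi_0(t)/\phi_1(t)$. ∎

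## 3. A saddle point lemma

**Lemma 2.** *Let $\Delta\subset\mathbb R^d$ be compact and convex, and let $F$ be a smooth function on a neighbourhood of $\mathbb R^n\times\Delta$. Suppose that $x^*\in\mathbb R^n$, $y^*\in\Delta$ and $a,b\in\mathbb R$ satisfy*
$$F(x,y^*)\ge a\quad\text{for all }x\in\mathbb R^n,\qquad F(x^*,y)\le b\quad\text{for all }y\in\Delta.$$
*Then for every $\varepsilon>0$ there is a point $(x,y)\in\mathbb R^n\times\Delta$ at which*
$$a\le F\le b,\qquad|\partial_xF|\le\varepsilon,\qquad\partial_yF\cdot(y'-y)\le\varepsilon\quad\text{for all }y'\in\Delta.$$

*Proof.* Suppose not. Then at each point of the closed set $\Sigma=\{(x,y)\in\mathbb R^n\times\Delta:a\le F\le b\}$ there are $u\in\mathbb R^n$ with $|u|\le1$ and $v\in\Delta$ such that
$$\partial_xF\cdot u+\partial_yF\cdot(v-y)>\varepsilon.\tag{6}$$
This condition is open in $(x,y)$ and convex in $(u,v)$. A partition of unity therefore gives smooth maps $u,v$ on $\mathbb R^n\times\mathbb R^d$, with $|u|\le1$ and $v\in\Delta$ everywhere, that satisfy (6) on $\Sigma$.

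The flow of $\dot x=u$, $\dot y=v-y$ is complete. It preserves $\mathbb R^n\times\Delta$ in forward time, because $y(t)=e^{-t}y(0)+\int_0^te^{s-t}v\,ds$ is an average of points of $\Delta$.

Note that $a\le F(x^*,y^*)\le b$, and fix $t>(b-a)/\varepsilon$. Let $\Phi(x)$ be the $\mathbb R^n$-component, at time $t$, of the trajectory starting at $(x,y^*)$. Since $|\Phi(x)-x|\le t$, the map $x\mapsto x^*+x-\Phi(x)$ sends the closed ball of radius $t$ about $x^*$ into itself. By Brouwer's theorem it has a fixed point $x$, and then $\Phi(x)=x^*$.

Along the corresponding trajectory, $F\ge a$ at time $0$ and $F\le b$ at time $t$. By (6), $F$ cannot cross either of the levels $a,b$ downwards. So the trajectory stays in $\Sigma$ during $[0,t]$. Then $F$ increases by at least $\varepsilon t>b-a$, a contradiction. ∎

## 4. Discrete orbits

We now solve a discrete version of (3), with Lagrange multipliers $w$ for the constraint $I\in Q$. Superscripts denote discrete time, and subscripts still denote components.

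**Proposition 3.** *For every $N\ge1$ there are a number $\tau$ with $N\tau\in[\kappa m,\kappa M]$ and sequences $\phi^k,w^k\in\mathbb R^2$, $I^k\in Q\setminus\{0\}$ such that, for all $k\in\mathbb Z$ and $j=0,1$,*
$$\phi^{k+N}=\phi^k+\alpha,\qquad I^{k+N}=I^k,\tag{7}$$
$$I^k-I^{k-1}=-\tau\,\partial_\phi H(\phi^k,I^k),\tag{8}$$
$$\phi^{k+1}-\phi^k=\tau\,\partial_IH(\phi^k,I^k)+w^k,\qquad\sigma w^k_j\le0,\qquad w^k_jI^k_j=0.\tag{9}$$

*Proof.* **The function.** Let $x=(\phi^1,\dots,\phi^N)\in\mathbb R^{2N}$, and let $y=(I^1,\dots,I^N)$ range over the simplex
$$\Delta=\Big\{I^k_j\ge0,\ \ \sum_{k=1}^N(I^k_0+I^k_1)=1\Big\}.$$
Extend both sequences to $k\in\mathbb Z$ by (7). To stay in the region where $H$ is smooth, fix $\varepsilon\in(0,1)$ and put $J^k=I^k+(\varepsilon,\varepsilon)$. Define
$$A=\sum_{k=1}^NI^k\cdot(\phi^{k+1}-\phi^k),\qquad D=\sum_{k=1}^NH(\phi^k,J^k),\qquad F=\sigma\,\frac AD.$$
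Then $F$ is smooth near $\mathbb R^{2N}\times\Delta$. By (4), everywhere on $\mathbb R^{2N}\times\Delta$,
$$\frac{\kappa}{ND}\in E_\varepsilon:=\Big[\frac{\kappa m}{N(1+2N\varepsilon)},\ \frac{\kappa M}{N(1+2N\varepsilon)}\Big].$$

Choose a standard basis vector $\mathbf e\in\mathbb R^2$ with $\mathbf e\cdot\alpha=\kappa$, and let $y^*$ be the constant sequence $I^k=\mathbf e/N$. The sum $A$ telescopes, so $A(x,y^*)=\kappa/N$ for all $x$.

Let $x^*$ be the sequence $\phi^k=k\alpha/N$. For $y\in\Delta$, the number $NA(x^*,y)$ is a convex combination of $p$ and $q$. So $\sigma A(x^*,y)\le\sigma\kappa/N$.

Thus Lemma 2 applies with $[a,b]=\sigma E_\varepsilon$.

**Approximate solutions.** At the point given by Lemma 2, for the same $\varepsilon$, set
$$\tau=A/D\in E_\varepsilon,\qquad w^k=\phi^{k+1}-\phi^k-\tau\,\partial_IH(\phi^k,J^k).$$
From $\sigma D\,dF=dA-\tau\,dD$ we get
$$\sigma D\,\partial_{\phi^k}F=I^{k-1}-I^k-\tau\,\partial_\phi H(\phi^k,J^k),\qquad\sigma D\,\partial_{I^k}F=w^k.$$
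We keep $N$ fixed and let $\varepsilon\to0$. The quantities $D$, $\tau$ and $\partial_IH$ remain bounded. The estimate $|\partial_xF|\le\varepsilon$ gives
$$I^{k-1}-I^k-\tau\,\partial_\phi H(\phi^k,J^k)=O(\varepsilon).\tag{10}$$
Euler's identity $J\cdot\partial_IH(\phi,J)=H(\phi,J)$ gives
$$\sum_{k=1}^Nw^k\cdot I^k=A-\tau D+O(\varepsilon)=O(\varepsilon).\tag{11}$$
Taking for $y'$ the vertices of $\Delta$ in Lemma 2, and using (11), we obtain
$$\sigma w^k_j\le O(\varepsilon)\quad\text{for all }k,j.\tag{12}$$

**Exact solutions.** By (12), the numbers $\sigma(\phi^{k+1}_j-\phi^k_j)$ are bounded above. Their sum over $k=1,\dots,N$ is fixed, so they are also bounded below. After adding a common integer vector to all $\phi^k$, we may therefore assume that $x,y,\tau$ and the $w^k$ converge along a sequence $\varepsilon\to0$. In the limit, $N\tau\in[\kappa m,\kappa M]$.

By Lemma 1(a), $\partial_\phi H$ extends continuously by zero to $I=0$. So (10) gives (8) in the limit. If some $I^k$ were zero, (8) would give $I^{k-1}=0$. By periodicity all $I^k$ would then vanish, contradicting $y\in\Delta$.

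Hence $\partial_IH$ is continuous at each limit point $(\phi^k,I^k)$, and the first equation in (9) holds. Finally, (12) and (11) give $\sigma w^k_j\le0$ and $\sum_{k,j}w^k_jI^k_j=0$. The terms of this sum all have the same sign, so each vanishes. ∎

## 5. Proof of Theorem B

For each $N$ take a solution from Proposition 3. We omit $N$ from the notation. By (8) and Lemma 1(a), $I^{k-1}_j\le(1+C\tau)I^k_j$. By periodicity,
$$I^k_j\le K\,I^l_j\quad\text{for all }k,l\in\mathbb Z\text{ and }j=0,1,\qquad\text{where }K=e^{C\kappa M}.\tag{13}$$

Conditions (7)–(9) are preserved if we multiply all $I^k$ by one positive constant, or add one integer vector to all $\phi^k$. So we may assume that $I^0_0+I^0_1=1$ and $\phi^0\in[0,1]^2$. Along a subsequence $N\to\infty$,
$$\phi^0\to\phi^*,\qquad I^0\to I^*,\qquad N\tau\to T\in[\kappa m,\kappa M].$$

**Step 1: both components of $I^*$ are positive.** By symmetry it suffices to exclude $I^*=(0,1)$. Suppose that $I^*=(0,1)$.

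By (13), $\max_kI^k_0\to0$, while $I^k_1\ge1/(2K)$ for all $k$ once $N$ is large. In particular $w^k_1=0$. By Lemma 1(a), periodicity and homogeneity, $\partial_IH(\phi^k,I^k)-V(\phi^k)\to0$ uniformly in $k$. So (9) becomes
$$\phi^{k+1}=\phi^k+\tau V(\phi^k)+o(\tau)+(w^k_0,0),\qquad\sigma w^k_0\le0,\tag{14}$$
uniformly in $k$. Summing the $\phi_1$-components over a period and letting $N\to\infty$ gives $q\ge T/M>0$. Hence, by (1),
$$\sigma(p-q\theta_0)>0.\tag{15}$$

The points $\phi^0,\dots,\phi^N$ lie in a bounded set independent of $N$. Indeed, $\phi^0$ and $\phi^N=\phi^0+\alpha$ are bounded, and for $0\le k\le N$ both $\sigma(\phi^k_j-\phi^0_j)$ and $\sigma(\phi^N_j-\phi^k_j)$ are at most $C\kappa M$, by (9).

Let $h(\phi)$ be the $\phi_0$-coordinate of the point where the trajectory of $V$ through $\phi$ meets $\{\phi_1=0\}$. The function $h$ is smooth and $dh(V)=0$. It is increasing in $\phi_0$, because trajectories do not cross. Therefore (14) gives
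$$\sigma h(\phi^{k+1})\le\sigma h\big(\phi^k+\tau V(\phi^k)+o(\tau)\big)=\sigma h(\phi^k)+o(\tau),$$
uniformly for $0\le k<N$. Summing over $k$ and letting $N\to\infty$, we get
$$\sigma h(\phi^*+\alpha)\le\sigma h(\phi^*).$$

Let $\phi_0=g(\phi_1)$ be the trajectory through $\phi^*$. Since $V$ is invariant under translation by $\alpha$, the trajectory through $\phi^*+\alpha$ is $\phi_0=g(\phi_1-q)+p$. The last inequality says that
$$\sigma\big(g(s-q)+p-g(s)\big)\le0$$
for $s=0$. Since trajectories do not cross, the same holds for every $s$. Summing over $s=q,2q,\dots,nq$ gives
$$\sigma\big(np+g(0)-g(nq)\big)\le0.$$
Divide by $n$ and let $n\to\infty$. By Lemma 1(b), $\sigma(p-q\theta_0)\le0$. This contradicts (15).

**Step 2: passage to the limit.** By Step 1 and (13), for large $N$ all $I^k$ lie in a fixed compact subset of $(0,\infty)^2$. Hence all $w^k$ vanish, and (8), (9) are an Euler scheme for (3).

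Consider the piecewise linear paths on $[0,1]$ that take the value $(\phi^k,I^k)$ at $k/N$. They are uniformly bounded and uniformly Lipschitz. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to a path $(\phi(s),I(s))$ in $\mathbb R^2\times(0,\infty)^2$. Summing (8) and (9) over $k$ produces Riemann sums, and in the limit
$$\phi(s)=\phi^*+T\int_0^s\partial_IH(\phi,I)\,ds',\qquad I(s)=I^*-T\int_0^s\partial_\phi H(\phi,I)\,ds'.$$
By (7), $\phi(1)=\phi(0)+\alpha$ and $I(1)=I(0)$. In the time variable $t=Ts$, this is a solution of (3) satisfying (5). This proves Theorem B, and with it Theorem A. ∎

## 6. The case of $SO(3)$

The second main theorem of [HMS], from which its applications to Finsler geodesics are deduced, also follows from Theorem B. Identify $SO(3)\cong T^1S^2$, with its standard contact structure, with $(S^3,\xi_0)/\{\pm1\}$. Let $l_j$ be the image of $L_j=\{z_j=0\}$. As before, a link transversely isotopic to $l_0\cup l_1$ can be moved to this position by a contact isotopy.

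**Corollary C** ([HMS, Theorem 1.9]). *Let $\lambda$ be a contact form on $S^3/\{\pm1\}$ that lifts to $f\lambda_0$, $f>0$, and has $l_0,l_1$ as Reeb orbits. Put $\eta_j=2\rho(l_j)-1$. Let $(p,q)$ be a relatively prime pair of integers satisfying $(+)$ or $(-)$ with $\eta_j$ in place of $\theta_j$. Put $\alpha=(p,q)$ if $p+q$ is odd, and $\alpha=(p/2,q/2)$ if $p+q$ is even.*

*Then there is a prime closed Reeb orbit, disjoint from $l_0\cup l_1$, along whose lifts $(\arg z_0,\arg z_1)$ increases by $2\pi\alpha$. It is contractible in $SO(3)$ exactly when $p+q$ is odd.*

*Proof.* A global positive frame lifts to one on $S^3$, and $L_j$ covers $l_j$ twice. So $\theta_j=\eta_j$.

The group of deck translations of the angles $\phi$ over the complement of $l_0\cup l_1$ is the lattice
$$\Lambda=\mathbb Z^2\cup\big(\mathbb Z^2+(\tfrac12,\tfrac12)\big).$$
In both cases $\alpha$ is a primitive vector of $\Lambda$. Since $f$ is even, Theorem B applies to $\alpha$. The resulting trajectory projects to a closed orbit, which is prime because $\alpha$ is primitive. This orbit is contractible exactly when its lift to $S^3$ is closed, that is, when $\alpha\in\mathbb Z^2$. ∎
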